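# Remarks on summable critical points and the Ruelle operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Makienko's theorem that a rational map with a summable critical point is not structurally stable. The proof needs no condition on the closure of the critical orbit, so the topological hypotheses of the theorem can be dropped.

## Introduction and main statement

This note simplifies and extends Theorem A of Makienko's paper [Mak]. Let $R$ be a rational map of degree $d\ge 2$ fixing $0,1,\infty$, and let $c$ be a critical point of $R$. Put
$$c_n=R^n(c),\qquad b_n=\frac1{(R^{n-1})'(c_1)}\quad(n\ge1),\qquad w(a)=1+|a|\log^+|a|.$$

**Definition.** The point $c$ is *summable* if all $c_n$ and $b_n$ are finite and $\sum_{n\ge1}|b_n|\,w(c_n)<\infty$.

This combines the two cases, bounded and unbounded orbit, of the definition in [Mak].

**Definition.** A rational map is *structurally stable* if it is topologically conjugate to every sufficiently close rational map of the same degree.

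Quasiconformal stability, the notion used in [Mak], implies this property.

**Theorem A.** *If $R$ has a summable critical point $c$, then $R$ is not structurally stable.*

Let $X_c$ be the closure of $\{c_n\}_{n\ge1}$. Makienko assumes in addition that $c\notin X_c$, or that $X_c$ does not separate the plane, or that $X_c$ has zero area, or that $c$ lies on the boundary of a Fatou component. His proof uses the Teichmüller space of $R$, the dynamics on the Fatou set, the characterization of Lattès maps by line fields, and a generalized Mergelyan theorem.

Levin [Lev] treated unicritical polynomials, and Avila [Av] gave another approach for rational maps, again with a restriction on the orbit. Levin [Lev1], [Lev2] later deduced instability from a transversality theorem, whose proof was shortened by Astorg [Ast]. These instability results assume that continuous functions on the $\omega$-limit set of $c$ are uniform limits of rational functions. See [CM] for a recent account of such restrictions.

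None of the four tools of [Mak] listed above is used here, and there are no cases. Beyond elementary facts we use Weyl's lemma and **Landau's inequality** (see [Hem]): there is an absolute constant $A$ such that every holomorphic function $h$ on the unit disc omitting $0$ and $1$ satisfies
$$|h'(0)|\le 2|h(0)|\bigl(\,|\log|h(0)||+A\bigr).$$

**Corollary A.** *A rational map $R$ of degree at least two is not structurally stable if some critical point $c$ satisfies $\sum_n\|DR^n(R(c))\|^{-1}<\infty$ in the spherical metric.*

The plan of the proof is as follows. Stability produces a fixed point $\phi$ of the Ruelle operator. Each preimage $y$ of a point $z$ contributes a share $t(y)\in[0,1]$ of $\phi(z)$. We show that $(1-t)\phi$ is holomorphic off $\{0,1\}$ and hence zero, so only one preimage contributes. But $\phi(c)\neq0$, so near $c$ two preimages contribute.

The first half of this plan is known. The sum in Lemma 1 appears in [Lev], [Av] and [Lev1]. The fixed point $\phi$ is Levin's idea [Lev], and its value at $c$ is computed in [Mak]. Corollary 3 is the equality case of Thurston's contraction principle [DH], [Eps]. Lemma 4 and its use to obtain a density point go back to Browder [Bro]. Measuring smoothness by the distance to affine functions is standard; see [Dor]. The new steps, to our knowledge, are Lemma 5, Proposition 6 and their application. All these statements are proved below.

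## Proof of Theorem A

Suppose that $R$ is structurally stable. We first check the following property.

$(*)$ *For $R$ and all maps near $R$, every critical point is simple and has an infinite orbit.*

The maps of degree $d$ with a multiple critical point form an algebraic subset. For each $m<n$, so do the maps $g$ having a critical point $x$ with $g^m(x)=g^n(x)$. These subsets are proper. Indeed, $z+\varepsilon\sum_{j=1}^{d-1}(z-j)^{-1}$ has $2d-2$ distinct critical points for small $\varepsilon\ne0$, and both critical orbits of $(2z^d+1)/(z^d+2)$ are real and strictly monotone. By Baire's theorem, maps lying in none of these subsets are dense. Conjugacies preserve orbits and local degrees, so $(*)$ follows.

In particular $R''(c)\ne0$, and the points $0,1,\infty,c_0=c,c_1,c_2,\dots$ are distinct. Write $R=P/Q$ in lowest terms. The fixed point $\infty$ is not critical, so $\deg P=d$ and $\deg Q=d-1$. With $b_0=0$ we have
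$$b_{n+1}R'(c_n)=b_n\qquad(n\ge0).\tag{1}$$
All integrals are taken with respect to area, and $B(x,r)$ is the disc with centre $x$ and radius $r$.

### Variation of the critical orbit

**Definition.** A rational function $u$ is *admissible* if $uQ^2$ is a polynomial, $u(0)=u(1)=0$, and $u(a)=O(|a|)$ as $a\to\infty$.

**Lemma 1.** *If $u$ is admissible, then $\sum_{n\ge0}b_{n+1}u(c_n)=0$.*

*Proof.* Since $P,Q$ are coprime and $\deg(uQ^2)\le 2d-1$, we can write $uQ^2=P_1Q-PQ_1$ with $\deg P_1,\deg Q_1\le d-1$. For small $\lambda$ the map
$$R_\lambda=\frac{P+\lambda P_1}{Q+\lambda Q_1}=R+\frac{\lambda uQ}{Q+\lambda Q_1}$$
fixes $0,1,\infty$. It has a critical point $c(\lambda)$, holomorphic in $\lambda$, with $c(0)=c$.

By $(*)$, the functions $\lambda\mapsto R_\lambda^n(c(\lambda))$ omit $0,1,\infty$ on a disc independent of $n$. By Landau's inequality their derivatives $v_n$ at $\lambda=0$ satisfy $|v_n|\le Cw(c_n)$, so $b_nv_n\to0$. The chain rule gives $v_{n+1}=R'(c_n)v_n+u(c_n)$. Hence by (1)
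$$b_{n+1}u(c_n)=b_{n+1}v_{n+1}-b_nv_n,$$
and the sum telescopes to zero. ∎

### Ruelle operator

**Definition.** The *Ruelle operator* is $\displaystyle R^*f(z)=\sum_{R(y)=z}\frac{f(y)}{R'(y)^2}$.

Consider the kernel
$$\gamma_a(z)=\frac{a(a-1)}{z(z-1)(z-a)}=\frac1{z-a}-\frac1z-\frac a{z(z-1)}.$$
Integrating the first expression over $|z|>2+2|a|$ and the second over the remaining disc gives $\iint_{\mathbb C}|\gamma_a|\le Cw(a)$. Therefore the series
$$\phi=\sum_{n\ge1}b_n\gamma_{c_n}$$
converges absolutely in $L_1(\mathbb C)$ and almost everywhere. Put $Z=\{0,1,c_1,c_2,\dots\}$. Expanding in partial fractions, we get
$$\phi(z)=\sum_{p\in Z}\frac{\beta_p}{z-p},\qquad \beta_{c_n}=b_n,\qquad \sum_{p\in Z}|\beta_p|<\infty.\tag{2}$$

**Lemma 2.**

1. *$R^*\phi=\phi$ almost everywhere.*
2. *The series (2) converges absolutely at $c$, and $\phi(c)=R''(c)\ne0$.*

*Proof.* 1. Take $z\notin Z$, not a critical value, such that (2) converges absolutely at $z$ and at its preimages. Almost every $z$ qualifies. Put
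$$u(a)=\gamma_{R(a)}(z)-R'(a)\sum_{R(y)=z}\frac{\gamma_a(y)}{R'(y)^2}.$$
As a function of $a$, the kernel $\gamma_a(z)$ is $1/(z-a)$ plus an affine function, and it vanishes at $a=0,1$. So at a preimage $y$ of $z$ both terms of $u$ have principal part $1/\bigl(R'(y)(y-a)\bigr)$, and these cancel. Moreover $RQ^2$ and $R'Q^2$ are polynomials, while $R(a)=O(|a|)$ and $R'(a)=O(1)$ at infinity. Thus $u$ is admissible. Lemma 1 and (1) give
$$0=\sum_{n\ge0}b_{n+1}u(c_n)=\phi(z)-R^*\phi(z).$$

2. For $c_n$ near $c$ we have $|b_n|=|b_{n+1}R'(c_n)|\le C|b_{n+1}||c_n-c|$, which gives absolute convergence. The function $u(a)=R'(a)\gamma_a(c)$ is admissible and $u(c)=-R''(c)$. Lemma 1 and (1) give $0=-R''(c)+\phi(c)$. ∎

**Corollary 3.** *Let $\psi=(\phi\circ R)(R')^2$. There is a measurable function $t:\mathbb C\to[0,1]$ such that, almost everywhere,*
$$\phi=t\psi\qquad\text{and}\qquad\sum_{R(y)=z}t(y)\le1.\tag{3}$$

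*Proof.* By Lemma 2, $|\phi(z)|\le\sum_{R(y)=z}|\phi(y)|/|R'(y)|^2$. By a change of variables both sides have the same finite integral, so equality holds almost everywhere. Where it holds, either all the terms $\phi(y)/R'(y)^2$ vanish, and we put $t(y)=0$, or they equal $t(y)\phi(z)$ with $t(y)\ge0$ and $\sum t(y)=1$. ∎

### Series of simple fractions

This subsection involves no dynamics.

**Definition.** An integrable function $f$ on a disc $V$ is *atomic* if
$$f(z)=h(z)+\sum_p\frac{\alpha_p}{z-p},$$
where $h$ is holomorphic in $V$, the point $p$ runs over a countable subset of $V$, and $\sum|\alpha_p|<\infty$. We call $\alpha_p$ the *residue* at $p$, and call $p$ a *pole* if $\alpha_p\ne0$.

The residues are determined by $f$, since $\bar\partial f=\pi\sum\alpha_p\delta_p$. The poles may be dense in $V$.

**Lemma 4.** *If $f$ is atomic and $x\in V$ is not a pole, then $\iint_{B(x,r)}|f|=o(r)$ as $r\to0$.*

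*Proof.* The quantity $r^{-1}\iint_{B(x,r)}|z-p|^{-1}$ is at most $2\pi$, and it tends to zero for each $p\ne x$. Apply dominated convergence to the sum over $p$. ∎

For a disc $B$, let $E_B(f)$ be the distance in $L_1(B)$ from $f$ to the space of complex affine functions $\alpha z+\beta$. It is a seminorm, bounded by the $L_1(B)$ norm.

**Lemma 5.** *There is an absolute constant $C_0$ such that, for every disc $B$, every $\psi\in L_1(B)$ and every measurable $t:B\to[0,1]$,*
$$E_B\bigl(t(1-t)\psi\bigr)\le C_0\bigl(E_B(\psi)+E_B(t\psi)\bigr).$$

*Proof.* By scaling, let $B$ be the unit disc, and write $\|\cdot\|$ for the norm of $L_1(B)$. Suppose $f,g$ are nonzero affine functions with $\operatorname{Re}\iint_B f\bar g=0$. Then $f/g$ is not a real constant, so by the open mapping theorem $\operatorname{Im}(f\bar g)\not\equiv0$. By homogeneity and compactness there is $\kappa>0$ such that all such pairs satisfy
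$$\|\operatorname{Im}(f\bar g)\|\ge\kappa\,\|f\|\,\sup_B|g|.\tag{4}$$

Let $g$ and $g_1$ be best affine approximations to $\psi$ and $t\psi$, and put $\eta=E_B(\psi)+E_B(t\psi)$. If $g=0$, then $\|\psi\|\le\eta$ and we are done. Otherwise choose a real $s$ such that $f=g_1-sg$ satisfies $\operatorname{Re}\iint_Bf\bar g=0$. We have $\|g_1-tg\|\le\eta$. Since $s$ and $t$ are real,
$$\operatorname{Im}(f\bar g)=\operatorname{Im}\bigl((g_1-tg)\bar g\bigr).$$
So (4) gives $\|f\|\le\eta/\kappa$, and hence $\|(t-s)g\|\le(1+1/\kappa)\eta$.

The last inequality persists when $s$ is replaced by the nearest point of $[0,1]$. The function $x(1-x)$ is $1$-Lipschitz on $[0,1]$, so
$$\|t(1-t)\psi-s(1-s)g\|\le\|\psi-g\|+\|(t-s)g\|\le(2+1/\kappa)\eta.\qquad∎$$

**Proposition 6.** *Let $\phi,\psi$ be atomic on a disc $V$, with $\phi=t\psi$ for a measurable $t:V\to[0,1]$. If $\phi$ and $\psi-\phi$ have no common pole, then $H=t(1-t)\psi$ agrees almost everywhere with a holomorphic function.*

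*Proof.* Since $|H|\le\min(|\phi|,|\psi-\phi|)$, Lemma 4 gives
$$\iint_{B(p,r)}|H|=o(r)\qquad\text{for every }p\in V.\tag{5}$$
Fix a compact set $K\subset V$. For small $r$ put $e_r(x)=r^{-3}E_{B(x,r)}(H)$ if $x\in K$, and $e_r(x)=0$ otherwise.

**Claim.** *$\iint e_r\to0$ as $r\to0$.*

*Proof of the claim.* The function $k(y)=E_{B(y,1)}(1/z)$ is bounded, and by Taylor's formula it is $O(|y|^{-3})$ at infinity. So $k\in L_1(\mathbb C)$. By scaling,
$$E_{B(x,r)}\Bigl(\frac1{z-p}\Bigr)=r\,k\Bigl(\frac{x-p}r\Bigr).$$
For $h$ holomorphic in $V$, Taylor's formula gives $E_{B(x,r)}(h)=O(r^4)$, uniformly for $x\in K$.

Let $m_p$ be $C_0$ times the sum of the moduli of the residues of $\phi$ and $\psi$ at $p$, so that $\sum m_p<\infty$. Lemma 5 gives
$$e_r(x)\le O(r)+\sum_p\frac{m_p}{r^2}\,k\Bigl(\frac{x-p}r\Bigr)\qquad(x\in K).$$
This inequality stays true if each term of the sum is replaced by its minimum with $e_r(x)$. Do so, integrate over $K$, and substitute $x=p+ry$ in the term indexed by $p$:
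$$\iint e_r\le O(r)+\sum_p\iint_{y\in\mathbb C}\min\bigl\{m_pk(y),\ r^2e_r(p+ry)\bigr\}.$$
For fixed $p$ and $y$, (5) shows that
$$r^2e_r(p+ry)\le\frac1r\iint_{B(p,(1+|y|)r)}|H|\longrightarrow0.$$
The claim follows by dominated convergence, with majorant $m_pk(y)$.

Now take a smooth function $\rho$ supported in the unit disc with $\iint\rho=1$, and put $\rho_r(z)=r^{-2}\rho(z/r)$. Convolution with $\bar\partial\rho_r$ annihilates complex affine functions, and $|\bar\partial\rho_r|\le Cr^{-3}$. Hence $|\bar\partial(H*\rho_r)|\le Ce_r$ on $K$. Since $K$ is arbitrary, the claim gives $\bar\partial H=0$ in the sense of distributions. By Weyl's lemma $H$ is holomorphic. ∎

### End of the proof

Let $\phi,\psi,t$ be as in Corollary 3, and put $H=t(1-t)\psi=(1-t)\phi$.

**Proposition 7.** *$H=0$ almost everywhere.*

*Proof.* Let $V$ be a disc whose closure avoids $0$, $1$ and the zeros of $Q$. By (2), $\phi$ is atomic on $V$, and
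$$\psi=\sum_{p\in Z}\beta_p\frac{(R')^2}{R-p}.$$
This series converges in $L_1(V)$, because $\iint_V|R'|^2/|R-p|\le d\iint_{R(V)}|z-p|^{-1}$ is bounded uniformly in $p$.

The function $(R')^2/(R-p)$ has at most $d$ poles in $V$. They are simple and lie at points $y\in R^{-1}(p)$, with residues $R'(y)$, which are uniformly bounded. Subtracting the principal parts leaves a series of holomorphic functions converging in $L_1(V)$, so $\psi$ is atomic.

The poles of $\phi$ in $V$ are points $c_n$ with $n\ge1$. At such a point $\psi$ has residue $b_{n+1}R'(c_n)=b_n$, the same as $\phi$. Thus Proposition 6 applies, and $H$ is holomorphic away from $0$, $1$ and the zeros of $Q$.

A zero $x$ of $Q$ does not lie in $Z$, so $\iint_{B(x,r)}|H|\le\iint_{B(x,r)}|\phi|=o(r)$ by Lemma 4. A Laurent coefficient $\alpha\neq0$ of negative index would make the first integral at least $2\pi|\alpha|r$ for small $r$. So the singularity at $x$ is removable.

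Hence $H$ is holomorphic and integrable on $\mathbb C\setminus\{0,1\}$. It therefore has at most simple poles at $0$ and $1$, and is $O(|z|^{-3})$ at infinity. The entire function $z(z-1)H(z)$ tends to zero at infinity, so it vanishes. ∎

*Proof of Theorem A.* By (2) and Lemma 2, almost everywhere
$$\phi(z)-\phi(c)=(z-c)\sum_{p\in Z}\frac{\beta_p}{p-c}\cdot\frac1{z-p},$$
and the last sum is atomic with no pole at $c$. Lemma 4 gives $\iint_{B(c,r)}|\phi-\phi(c)|=o(r^2)$. Since $\phi(c)\ne0$, the set $\{\phi\ne0\}$ has density one at $c$. By Proposition 7, so does the set $\{t=1\}$.

The critical point $c$ is simple, so near $c$ there is a conformal involution $\sigma\ne\mathrm{id}$ with $\sigma(c)=c$ and $R\circ\sigma=R$. The set $\{t\circ\sigma=1\}$ also has density one at $c$. Hence $t(y)+t(\sigma(y))=2$ on a set of positive area. Its image under $R$ has positive area too, which contradicts (3). ∎

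*Proof of Corollary A.* Suppose the map is structurally stable. Then it satisfies $(*)$, whose proof used no normalization. Being conjugate to a generic map, it has $d+1\ge3$ distinct fixed points. Move three of them to $0,1,\infty$ by a Möbius conjugation, which preserves the hypothesis. By $(*)$ the orbit of $c$ avoids $\infty$, and the hypothesis reads $\sum|b_n|(1+|c_n|^2)<\infty$. So $c$ is summable, contrary to Theorem A. ∎
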